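\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\St}{\operatorname{Stab}^{\dagger}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
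\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Minimal models of moduli spaces on Enriques surfaces]{Minimal models of moduli spaces of stable objects on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which minimal models of a moduli space of stable objects on an arbitrary Enriques surface are reached by wall-crossing. For a primitive Mukai vector of square at least three, with explicit exceptions in squares $4$, $6$ and $8$, they are exactly the minimal models that are smooth in codimension three. In particular, every smooth $K$-trivial birational model of a Hilbert scheme of points is a moduli space. Further minimal models exist if and only if the Mukai vector stays primitive on the covering K3 surface. For a generic Enriques surface we construct all of them and compute the movable cone.
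\end{abstract}
\maketitle

\section{Introduction}

On a K3 surface, varying a Bridgeland stability condition accounts for the whole birational geometry of a moduli space of stable objects. For a primitive Mukai vector, Bayer and Macr\`i \cite{BM2} proved two statements to this effect. The moduli spaces for different generic stability conditions are birational, and each of their smooth $K$-trivial birational models is one of them.

Let $Y$ be an Enriques surface with K3 cover $\pi\colon\tY\to Y$. Here the first statement is known. Beckmann \cite[Thm.~1.2]{Be} proved it when $Y$ is generic and $\pi^*v$ is primitive, and Nuer and Yoshioka \cite[Thm.~1.1]{NY} proved it whenever $v^2>0$. Both papers leave the second statement open. We prove it, and we decide which minimal models, smooth or not, are moduli spaces.

Write $M_\sigma(v,L)$ for the moduli space of $\sigma$-stable objects with Mukai vector $v$ and determinant $L$. Call $v$ \emph{admissible} if it is primitive, $v^2\ge3$, and, in case $v^2\in\{4,6,8\}$, it is not the push-forward of a Mukai vector on $\tY$. For generic $Y$ the last condition means that $\pi^*v$ is primitive.

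\begin{thm}[see Section~\ref{sec:arbitrary}]\label{thm:main}
Let $Y$ be an arbitrary Enriques surface, $v$ an admissible Mukai vector and $\sigma\in\St(Y)$ generic.
\begin{enumerate}
\item A minimal model of $M_\sigma(v,L)$ is isomorphic to $M_\tau(v,L)$ for some generic $\tau\in\St(Y)$ if and only if it is smooth in codimension three. In particular, every smooth projective $K$-trivial birational model is a moduli space.
\item All minimal models of $M_\sigma(v,L)$ are of this form if and only if $\pi^*v$ is divisible by two.
\end{enumerate}
\end{thm}

This applies to $\operatorname{Hilb}^n(Y)$ for every $Y$ and every $n\ge2$. Its smooth minimal models are moduli spaces, and it always has singular minimal models, which are not.

The theorem is deduced by deformation from a description of all minimal models in the generic case. Stability conditions account for a chamber $C$ in the positive cone of $v^\perp$. Some facets of $C$ are orthogonal to classes $w\in v^\perp$ with $w^2=-1$. These classes, taken to be positive on $C$, are called simple roots. Each of them defines a pencil on the moduli space.

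\begin{thm}[see Theorem~\ref{thm:mov}]\label{thm:intromov}
Let $Y$ be generic and $v$ admissible. The movable cone of $M_\sigma(v,L)$ is the closed convex cone generated by $C$ and the simple roots. A minimal model that is not a moduli space is the normalized graph of a rational map $\overline M\dashrightarrow(\P^1)^k$, where $\overline M$ is a small contraction of a moduli space and the map is given by the pencils of $k$ orthogonal simple roots.
\end{thm}

A variant of the argument treats $v^2=2$. We thus obtain both statements of Bayer and Macr\`i under the hypotheses of \cite[Thm.~1.2]{Be}.

\begin{cor}[see Section~\ref{sec:rest}]\label{cor:intro}
Let $Y$ be generic, $\pi^*v$ primitive, $v^2>0$ and $\sigma$ generic. The smooth projective $K$-trivial varieties birational to a component of $M_\sigma(v)$ are exactly the components of the spaces $M_\tau(v)$ with $\tau\in\St(Y)$ generic.
\end{cor}

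The condition in small squares cannot be dropped from Theorem~\ref{thm:main}. On a nodal Enriques surface we give an example with $v^2=6$ in which a smooth minimal model is not a moduli space for $v$ (Proposition~\ref{prop:example}). We do not classify the minimal models in the remaining non-admissible cases, and we compute the movable cone only for generic $Y$.

\subsection*{Relation to other work}
Nuer and Yoshioka \cite[Ex.~8.23]{NY} found walls that induce a small contraction while the adjacent moduli spaces are isomorphic. They proposed these as a possible counterexample to the modularity of all minimal models. Proposition~\ref{prop:flop} constructs the flop at the wall of a simple root and shows that it is singular. Beckmann \cite[Sec.~4.3]{Be} asks whether big and movable classes have positive square. By Theorem~\ref{thm:intromov} the answer is negative.

We rely on \cite{NY,Yo1,Yo2} for the basic properties of the moduli spaces and for the divisorial walls. Proposition~\ref{prop:slice} is a form of the dimension count of \cite{NY}, arranged so that totally semistable walls do not occur. The argument in Section~\ref{sec:def} follows ideas of de Fernex and Hacon \cite{dFH}.

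\subsection*{Notations and conventions}
All varieties are complex. An Enriques surface is generic if $\tY$ has Picard rank ten. The covering involution is $\iota$. A minimal model is a projective $\Q$-factorial terminal variety with nef canonical class, and $K$-trivial means $K\equiv0$. We write $N^1(M)$ for the real N\'eron--Severi space and $\Mov(M)$ for the closed movable cone. Throughout, $d=v^2$.

\section{Deformations of Minimal Models}\label{sec:def}

Let $M$ be a $K$-trivial minimal model. A birational map to another minimal model $M'$ is an isomorphism in codimension one and preserves discrepancies \cite[Sec.~3.8]{KM}. It places the ample cone of $M'$ in the interior of $\Mov(M)$. We will often use the following remark.
\begin{equation}\label{eq:sweep}
\parbox{0.85\textwidth}{If curves in a fixed numerical class sweep out a subset of codimension at most one in $M'$, then every class in the interior of $\Mov(M)$ has positive degree on them.}
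\end{equation}

\begin{prop}\label{prop:def}
Let $\cM\to B$ be a flat projective family of $K$-trivial minimal models over a smooth pointed curve $(B,0)$. Assume that $\cM$ is $\Q$-factorial and that $\Pic(\cM)_\Q\to\Pic(M_0)_\Q$ is surjective. Let $D$ be a $\Q$-divisor on $\cM$ whose restriction to $M_0$ becomes ample on a minimal model $M'$ of $M_0$. Then, after shrinking $B$, there is a sequence of flops $\cM\dashrightarrow\cM'$ over $B$ such that the central fibre of $\cM'$ is $M'$ and $D$ is relatively ample on $\cM'$.
\end{prop}

\begin{proof}
Fix a relatively ample divisor $A$ and put $D_s=(1-s)A+sD$ for $0\le s\le1$. All classes $D_s|_{M_0}$ are interior to $\Mov(M_0)$.

Suppose that $s$ is rational and $D_s$ is big over $B$. Since $K_\cM$ is numerically trivial over $B$, the $D_s$-minimal model program with scaling of $A$ exists and terminates \cite[Cor.~1.4.2]{BCHM}. We claim that, near the central fibre, each step is a flop which is an isomorphism at all codimension one points of the old and the new central fibre. It then follows that all central fibres are minimal models of $M_0$, and that restriction of divisors commutes with strict transform.

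We argue by induction. The contraction in a given step is trivial on some $D_{s'}$ with $0\le s'\le s$. By \eqref{eq:sweep} its exceptional locus has codimension at least two in the central fibre, and hence in the nearby fibres. The pair $(\cM,M_0)$ is plt by inversion of adjunction, and flops preserve its discrepancies. So the new central fibre is normal and, by adjunction, has the same discrepancies as $M_0$. As $M_0$ is terminal, it contains no new divisor. This proves the claim.

At the end of the program $D_s$ is relatively nef. Its volume on the generic fibre therefore equals $\vol(D_s|_{M_0})$, which is bounded below on $[0,1]$ by a positive constant. By continuity of the volume, $D_s$ is big over $B$ for all $s\in[0,1]$. For $s=1$ the final central fibre is a minimal model on which $D$ is nef. Since $D$ is ample on $M'$, this fibre is $M'$.
\end{proof}

\section{Review: Stable Objects on Enriques Surfaces}

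\subsection{The Mukai lattice and stability conditions}
The lattice $\Lambda=H^*_{\mathrm{alg}}(Y,\Z)$, with pairing $(v(E),v(F))=-\chi(E,F)$, is odd and unimodular of signature $(2,10)$. For a primitive $a\in\Lambda$, the divisibility $\ell(a)$ of $\pi^*a$ is $1$ or $2$. It is $2$ exactly when $a$ is congruent modulo $2\Lambda$ to the point class $\rho=(0,0,1)$. Equivalently, $a$ is \emph{characteristic}, that is, $(a,b)\equiv b^2\pmod2$ for all $b$. By \cite{Wa}, the group $O(\Lambda)$ acts transitively on the primitive vectors with given square and given $\ell$.

A class is \emph{exceptional} if it has square $-1$. It is \emph{spherical} if it has square $-2$ and its first Chern class is congruent modulo $2$ to a nodal cycle. A generic $Y$ has no spherical classes.

Write the central charge of $\sigma$ as $(\Omega_\sigma,-)$. Let $\mathcal P^+\subset\Lambda_{\mathbb C}$ be the distinguished component of the set of vectors whose real and imaginary parts span a positive plane. The map $\sigma\mapsto\Omega_\sigma$ makes $\St(Y)$ a covering of the complement $\mathcal P^+_0\subset\mathcal P^+$ of the hyperplanes orthogonal to exceptional and spherical classes. Two points in the same fibre differ by an autoequivalence acting trivially on $\Lambda$. Stability is invariant under $-\otimes\omega_Y$. For generic $Y$, pull-back identifies $\St(Y)$ with $\St(\tY)$. See \cite{MMS} and \cite[Sec.~3.2]{NY}.

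Let $\Gamma\subset O(\Lambda)$ be the image of the group of autoequivalences preserving $\St(Y)$. It contains $-1$, the actions of $\operatorname{Aut}(Y)$ and $\Pic(Y)$, and the reflection in $v(\cO_Y)$. The following is essentially known, compare \cite{MMS,Yo2}.

\begin{lem}\label{lem:group}
The group $\Gamma$ acts transitively on the primitive isotropic characteristic vectors. If $Y$ is generic, it has finite index in $O(\Lambda)$.
\end{lem}

\begin{proof}
Such a vector has the form $(2r,2c,s)$ with $c^2=rs$ and $r+s$ odd. The reflection sends $(r,s)$ to $(-s,-r)$. If $r\neq0$, twisting by $D$ replaces $s$ by $r(c/r+D)^2$ and preserves its parity. If $c/r$ is not integral, then after a twist there is an isotropic $f\in\Num(Y)$ such that $\alpha=f\cdot c/r$ satisfies $0<|\alpha|\le\frac12$. Twisting by $f$ changes $s$ by $2\alpha r$. Hence we can always achieve $|s|\le|r|/2$. If $r$ is odd and $c/r$ is not integral, we can also achieve $0<|s|<|r|$.

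Take a vector in the orbit with $r$ odd and $|r|$ minimal. If $c/r$ were not integral, the second reduction and then the first, each followed by the reflection, would give a smaller odd $|r|$. So the vector is a twist of $\pm(2,0,0)$, which lies in the orbit of $\rho$.

The stabilizer of $\rho$ in $O(\Lambda)$ is $\Num(Y)\rtimes O(\Num(Y))$. If $Y$ has no $(-2)$-curves, the image of $\operatorname{Aut}(Y)$ has finite index in $O(\Num(Y))$ \cite{Do}.
\end{proof}

\subsection{Moduli spaces}
Let $\fM_\sigma(a)$ be the stack of $\sigma$-semistable objects of class $a$ and fixed phase. The next theorem collects results of \cite{Nu,Yo1,Yo2} and \cite[Secs.~3--6]{NY}.

\begin{thm}[Nuer, Yoshioka]\label{thm:facts}
Let $a=ka_0$ with $a_0$ primitive and $k\ge1$, and let $\sigma$ be generic for $a$.
\begin{enumerate}
\item The stack $\fM_\sigma(a)$ is empty unless $a_0^2\ge-1$ or $a_0$ is spherical. Its dimension is at most
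\[
a^2,\qquad \lfloor k\ell(a_0)/2\rfloor,\qquad -\lceil k^2/2\rceil,\qquad -k^2
\]
according as $a_0^2$ is positive, $0$, $-1$ or $-2$.
\item Let $k=1$, and assume that $a^2>0$, or that $a^2\ge-1$ and $\ell(a)=1$. For both determinants $L$, the space $M_\sigma(a,L)$ is non-empty and projective of pure dimension $a^2+1$. It is a point if $a^2=-1$, and it is irreducible if $a^2\ge3$.
\item If $a^2>0$, an autoequivalence identifies $M_\sigma(a)$ with a moduli space of Gieseker semistable sheaves.
\item Let $\sigma_-$ be a general stability condition near any given $\sigma_0$. The $\sigma_0$-semistable objects whose Harder--Narasimhan factors for $\sigma_-$ have classes $a_1,\dots,a_m$ form a stack of dimension $\sum_j\dim\fM_{\sigma_-}(a_j)+\sum_{j<l}(a_j,a_l)$.
\end{enumerate}
\end{thm}

Let $M=M_\sigma(v,L)$, with universal object $\mathcal E$. The Mukai morphism $\theta\colon v^\perp_\R\to N^1(M)$ is given by determinant line bundles. We normalize it so that $\theta(x)\cdot\Sigma=(x,v(\Phi_{\mathcal E}\cO_\Sigma))$ for every curve $\Sigma$. Suppose that the objects of $M$ are $\sigma_0$-semistable of phase one, and put $x=\operatorname{Im}\Omega_{\sigma_0}$. By the positivity lemma \cite{BM1}, $\theta(x)$ is nef, and it has degree zero on a curve if and only if the general objects on that curve are S-equivalent for $\sigma_0$.

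We need the following part of the classification of walls.

\begin{thm}[{\cite[Thm.~5.8]{NY}}]\label{thm:div}
Let $v$ be admissible. Consider a potential wall whose rank two lattice contains a spherical class orthogonal to $v$, or a primitive isotropic class $u$ with $1\le(v,u)\le\ell(u)$. Then it induces a divisorial contraction of the adjacent moduli spaces.
\end{thm}

The description of the singularities below goes back to Kim \cite{Ki} and Yamada \cite{Ya}.

\begin{lem}\label{lem:sing}
If $v$ is admissible and $\sigma$ is generic, then $M_\sigma(v,L)$ is a $K$-trivial minimal model. It has hypersurface singularities and is smooth in codimension three.
\end{lem}

\begin{proof}
The space is smooth at $E$ unless $E\cong E\otimes\omega_Y$. In that case $E=\pi_*F$ with $F$ simple and $\Hom(F,\iota^*F)=0$. Put $f=v(F)$ and $r=(f,\iota^*f)$. Then $d=f^2+r$ is even, and so is $r$. Since $(f-\iota^*f)^2\le0$, we have
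\begin{equation}\label{eq:f}
f^2\le d/2\le r.
\end{equation}
Near $E$ the moduli space is a hypersurface in $\Ext^1(F,F)\oplus\Ext^1(F,\iota^*F)$. The quadratic part of its equation is the Serre pairing on the second summand, which is symmetric because $\iota$ is anti-symplectic. This form is non-degenerate of rank $r$. Deformations of $F$ are unobstructed and give singular points. So the germ is the product of a smooth germ and a quadric cone of rank $r$.

As $v=\pi_*f$ is admissible, $d\ge10$ and $r\ge6$. The singularity is therefore terminal and has codimension at least five. It is factorial by Grothendieck's theorem on local complete intersections. Finally, $K\equiv0$ by Grothendieck--Riemann--Roch, as in \cite{Nu,Ya}.
\end{proof}

\section{Minimal Models of the Moduli Spaces}

Until Section~\ref{sec:rest}, the vector $v$ is admissible, $\sigma$ is generic and $M=M_\sigma(v,L)$. Thus $\dim M=d+1$.

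\subsection{The N\'eron--Severi group}\label{sec:NS}
We will use the following family. By Theorem~\ref{thm:facts}(iii), $M$ is a moduli space of stable sheaves. Deform $Y$ over a smooth pointed curve $(B,0)$, with trivialized Picard groups, so that the very general member $Y_b$ is generic. Let $\cM\to B$ be the relative moduli space with central fibre $M$. It is locally cut out by at most one equation in a smooth $B$-scheme. After shrinking $B$ it is therefore flat and locally factorial, and its fibres have the properties in Lemma~\ref{lem:sing}. We identify the Mukai lattices compatibly with $v$ and $\theta$. The vector $v$ is admissible on the very general $Y_b$.

\begin{prop}\label{prop:theta}
The map $\theta\colon v^\perp_\R\to N^1(M)$ is an isomorphism, and $h^1(\cO_M)=h^2(\cO_M)=0$.
\end{prop}

\begin{proof}
For generic $Y$ and $\ell(v)=1$ this is contained in \cite[Thms.~1.2, 1.3, Cor.~1.4]{NY}.

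Let $Y$ be generic and $\ell(v)=2$, so that $8\mid d$ and $d\ge16$. We use a Jacobian fibration, in the spirit of \cite{Sa}. There is an ample class $c$ of square $d/4$ with $c\cdot F\ge2$ for all half-fibres $F$. Indeed, take $mF_1+F_2$ with $F_1\cdot F_2=2$, or $mF_1+F_2+F_3$ with $F_i\cdot F_j=1$. By \cite{Wa} and Lemma~\ref{lem:group} we may assume that $v=(0,2c,\chi)$ for such a class $c$. By \cite[Thm.~1.1(2)]{NY}, any two moduli spaces for $v$ are identified in codimension one by an (anti-)autoequivalence. So we may assume that $M$ is a moduli space of sheaves, with support morphism $f\colon M\to|L|$.

The line bundle $L\equiv2c$ is very ample. Let $g$ be its genus. The non-integral curves have codimension at least two in $|L|$. This follows from the $2$-connectedness of $L$ and from $L\cdot F\ge4$, since $\dim|A|=A^2/2$ for effective $A$ with $A^2>0$, and $\dim|A|\le k/2$ for $A\equiv kF$. Since $K_Y\equiv0$, the stack of pure sheaves with given support in $|L|$ has dimension at most $g-1$ \cite{Yu}. Thus the fibres of $f$ have dimension at most $g$. It follows that the line bundles on integral curves form an open subset $M^\circ$ with complement of codimension at least two, and that every vertical divisor is a pull-back from $|L|$.

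The monodromy on $H^1$ of a smooth curve in $|L|$ is absolutely irreducible. So a smooth fibre of $f$ has no invariant class in $H^1$, and its invariant classes in $H^2$ are the multiples of the theta divisor. The universal curve is a projective bundle over $Y$, so the Mordell--Weil group of the generic Jacobian is rationally $c^\perp\subset\Num(Y)_\Q$. Hence $\Pic(M)_\Q$ has a filtration whose quotients embed in $\Q$, $c^\perp$ and $\Q$. The map $\theta$ sends the quotients of the filtration $\Q\rho\subset\{v,\rho\}^\perp_\Q\subset v^\perp_\Q$ isomorphically onto these three spaces.

A holomorphic $1$-form or $2$-form on a resolution of $M$ vanishes on the smooth fibres, again by monodromy. The relative cotangent bundle of $M^\circ$ is $f^*\cO(1)^{\oplus g}$, and none of $\Omega^1_{|L|}$, $\Omega^1_{|L|}(1)$, $\Omega^2_{|L|}$ has a section. So the form is zero. As $M$ has rational singularities, this settles the generic case.

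For arbitrary $Y$ consider $\cM\to B$. Its fibres have canonical singularities, so the numbers $h^j(\cO)$ are constant \cite{KK}. Thus $\Pic_{\cM/B}$ is \'etale over $B$, and every line bundle on $M$ deforms to a very general fibre. Numerical triviality is open and closed in such a family, so the assertion follows from the generic case.
\end{proof}

\subsection{Wall-crossing inside a chamber}
Let $\Pos\subset v^\perp_\R$ be the set of all $x$ with $-v+\ii x\in\mathcal P^+$. It is one of the two components of $\{x^2>0\}$. Call $x$ \emph{very general} if $x^\perp\cap\Lambda=\Z v$.

For very general $x\in\Pos$, the vectors $y+\ii x\in\mathcal P^+$ form a convex set. It lies in $\mathcal P_0^+$ and meets no wall for $v$, because only multiples of $v$ have real central charge. We conclude:
\begin{equation}\label{eq:depends}
\parbox{0.85\textwidth}{Up to an isomorphism compatible with $\theta$, which may exchange the two components, $M_\sigma(v)$ depends only on the very general class $x=\operatorname{Im}\Omega_\sigma\in\Pos$.}
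\end{equation}
Moreover, using the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$ and a small perturbation, any generic $\sigma$ can be moved to one with $\Omega_\sigma=-v+\ii x$ without changing the stable objects.

\begin{definition}
A \emph{mirror} is a hyperplane in $v^\perp_\R$ of one of the following three types.
\begin{itemize}
\item \emph{Exceptional}: $w^\perp$ for an exceptional class $w\in v^\perp$.
\item \emph{Spherical}: $s^\perp$ for a spherical class $s\in v^\perp$.
\item \emph{Isotropic}: $u^\perp$ for a primitive isotropic class $u$ with $1\le(v,u)\le\ell(u)$.
\end{itemize}
A \emph{chamber} $C$ is a connected component of the complement of the mirrors in $\Pos$. A \emph{simple root} is an exceptional class $w\in v^\perp$ that is positive on $C$ and whose mirror contains a facet of $C$.
\end{definition}

Each mirror is orthogonal to an integral class $e\in v^\perp$ with $-4d\le e^2<0$, so the mirrors are locally finite in $\Pos$.

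Fix a chamber $C$. The complement of the exceptional and spherical mirrors in $\overline C\cap\Pos$ is convex. On it we lift $x\mapsto-v+\ii x$ to a continuous family $\sigma_x\in\St(Y)$, and we put $M_x=M_{\sigma_x}(v,L)$. We choose $C$ and the lift so that $M$ is one of the $M_x$. The advantage of this family is that every $\sigma_x$-semistable object of phase one has a class $a$ with $(v,a)>0$.

\begin{prop}\label{prop:slice}
For very general $x,x'\in C$, the spaces $M_x$ and $M_{x'}$ parametrize the same objects outside closed subsets of codimension at least two. The class $\theta(x)$ is ample on $M_x$. Each spherical or isotropic mirror containing a facet of $C$ is a supporting hyperplane of $\theta^{-1}\Mov(M)$.
\end{prop}

\begin{proof}
It suffices to cross one wall, at a point $x_0\in C$. Let $a_1,\dots,a_m$, with $m\ge2$, be the classes of the Harder--Narasimhan factors of a destabilized object. They satisfy $(x_0,a_j)=0$ and $0<(v,a_j)<d$. By Theorem~\ref{thm:facts}(iv), such objects have codimension at least $\sum_j\gamma(a_j)$, where
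\[
\gamma(a)=\tfrac12\bigl((v,a)+a^2\bigr)-\dim\fM_{\sigma_-}(a).
\]
We bound $\gamma(a)$ by Theorem~\ref{thm:facts}(i). Write $a=ka_0$ and $t=(v,a)$.

Let $a^2>0$, so that $2\gamma(a)\ge t-a^2$. The lattice spanned by $v$ and $a$ is hyperbolic, so $da^2<t^2$ and $t\ge2$. If $t\le d-2$, then $t-a^2>t(d-t)/d\ge1$. If $t=d-1$, then $b=v-a$ has $(v,b)=1$ and $b^2\le0$. Since $x_0$ lies on no mirror, $b^2\neq0$, and $t-a^2=1-b^2\ge2$. In both cases $\gamma(a)\ge1$.

If $a_0$ is exceptional, then $\gamma(a)\ge\lceil k/2\rceil\ge1$. If $a_0$ is spherical, then $\gamma(a)\ge t/2$. If $a_0$ is isotropic, then $(v,a_0)>\ell(a_0)$. This gives $\gamma(a)\ge1$ unless $k=1$, $\ell(a)=2$ and $t=3$. In that case $\gamma(a)\ge\frac12$, and $d$ is odd because $a$ is characteristic.

So $\sum\gamma(a_j)\le1$ forces $m=2$ and $(v,a_j)\in\{1,3\}$. Then $d$ is even, so both classes are spherical and $d=2$, which is excluded. This proves the first assertion.

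The identification is compatible with $\theta$. All classes near $\theta(x)$ are nef on $M_x$, so $\theta(x)$ is ample by Proposition~\ref{prop:theta}. The last assertion follows from Theorem~\ref{thm:div} and \eqref{eq:sweep}.
\end{proof}

From now on we identify $v^\perp_\R$ with $N^1(M)$ by means of $\theta$.

\subsection{Beyond an exceptional mirror}\label{sec:beyond}
Let $w_1,\dots,w_k$, with $k\ge1$, be pairwise orthogonal simple roots. Let $p\in\overline C\cap\Pos$ satisfy
\begin{equation}\label{eq:face}
p^\perp\cap\Lambda=\Z v\oplus\Z w_1\oplus\dots\oplus\Z w_k.
\end{equation}
The $w_i$ span a unimodular lattice, so \eqref{eq:face} holds at a very general point of the face that they cut out.

\begin{prop}\label{prop:flop}
Assume that $Y$ is generic or that $k=1$. There is a minimal model $M_p^+$ of $M$ with the following properties.
\begin{enumerate}
\item A positive multiple of $w_i$ is the pull-back of $\cO(1)$ under a morphism $\phi_i\colon M^+_p\to\P^1$.
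\item The class $p+\sum b_iw_i$ is ample on $M_p^+$ for all $b_i>0$.
\item The singular locus of $M_p^+$ has codimension three.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the stable objects.} Fix a small $\varepsilon>0$ and put $v'=v-\varepsilon\sum w_i$. Let $x\in C$ be very general and close to $p$. Moving the real part from $-v$ to $-v'$ turns $\sigma_x$ into a stability condition $\sigma_+$ with the same moduli space $M_x$. Let $\sigma_0$ be the nearby stability condition with $\Omega_{\sigma_0}=-v'+\ii p$.

A $\sigma_0$-stable object of phase one has a class $a=nv-\sum n_iw_i$ with $a^2\ge-2$ and $(v',a)>0$. As $\varepsilon$ is small, $n\ge0$. If $n=0$, then $a=w_i$ for some $i$, because the span of the $w_i$ contains no spherical class. There are exactly two $\sigma_0$-stable objects of class $w_i$, say $A_i^+$ and $A_i^-=A_i^+\otimes\omega_Y$. By Riemann--Roch and Serre duality, all groups $\Ext^1$ among the $A_i^\pm$ vanish.

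A $\sigma_0$-semistable object $E$ of class $v$ thus has exactly one Jordan--H\"older factor $G$ other than the $A_i^\pm$. For $\sigma_+$ the $A_i^\pm$ have smaller phase than $E$. So $E$ is $\sigma_+$-stable if and only if no $A_i^\pm$ is a quotient of it. Equivalently, $E$ is the extension
\[
0\to\bigoplus_{i,\pm}A_i^\pm\otimes(V_i^\pm)^\vee\to E\to G\to0
\]
defined by subspaces $V_i^\pm\subset\Ext^1(G,A_i^\pm)$. Put
\[
m_i^\pm=\dim V_i^\pm,\qquad n_i=m_i^++m_i^-,\qquad \mu=\sum_{i,\pm}(m_i^\pm)^2.
\]
Then $v(G)=v-\sum n_iw_i$ and $\dim\Ext^1(G,A_i^\pm)=n_i$. Hence the S-equivalence class of $E$ in $M_x$ is a product of Grassmannians of dimension $\sum2m_i^+m_i^-$.

The objects $G$ form a family of dimension at most $d+1-\sum n_i^2+\delta$. Here $\delta=1$ if $v(G)$ is spherical, or isotropic and characteristic, and $\delta=0$ otherwise. Therefore
\begin{equation}\label{eq:codim}
\text{the stratum with multiplicities $m_i^\pm$ has codimension at least $\mu-\delta$ in $M_x$.}
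\end{equation}
If $\delta=1$, then $\sum n_i^2\ge d\ge3$ and $v(G)\neq v-2w_i$, so $\mu\ge3$. It follows that the general $E$ is $\sigma_0$-stable, and that only the strata with $\mu=1$ can be divisors.

\emph{Step 2: the pencils.} For $E\in M_x$ the complex $R\Hom(A_i^\pm,E)$ is concentrated in degrees $0$ and $1$, and it vanishes for general $E$. Its determinant defines an effective Cartier divisor $D_i^\pm$ of class $w_i$ with support $\{m_i^\pm>0\}$. By Step~1, $D_i^+$ and $D_i^-$ have no common component. Since $h^1(\cO)=0$, a common multiple of the two divisors spans a pencil. It defines a rational map $\phi_i\colon M_x\dashrightarrow\P^1$ that is regular outside $D_i^+\cap D_i^-$.

\emph{Step 3: the model.} Let $p'$ be a rational class near $p$ that is orthogonal to all $w_i$. It is nef on $M_x$. It is also big, because $p'-\eta\sum w_i$ is ample for small $\eta>0$. By the base point free theorem it defines a birational contraction $c\colon M_x\to\overline M$. The fibres of $c$ are the S-equivalence classes for $\sigma_0$. So $c$ does not depend on $p'$, and it is small by Step~1.

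The divisors $D_i^\pm$ are unions of fibres of $c$. Hence $\phi_i$ is regular on $\overline M$ outside $c(D_i^+\cap D_i^-)$. Let $M_p^+$ be the normalization of the closure of the graph of $(\phi_1,\dots,\phi_k)$ in $\overline M\times(\P^1)^k$.

Consider a stratum on which $m_i^+m_i^->0$ for exactly $l\ge1$ indices $i$. Its image in $\overline M$ has dimension at most $d+2-4l$, and the fibres of $M_p^+$ over it have dimension at most $l$. Its preimage thus has dimension at most $d-1$. So $M_p^+\to\overline M$ is small, and (i) and (ii) hold by construction. The classes $p'$ and $w_i$ span $\Pic(M_x)_\Q$, so $M_p^+$ is $\Q$-factorial. It is $K$-trivial and isomorphic to $M_x$ in codimension one, hence terminal.

\emph{Step 4: the singularities.} We first find $\sigma_0$-stable objects of class $v-2w_1$. This class is primitive, is not characteristic, and has square $d-4\ge-1$. For either determinant, its moduli space for $\sigma_+$ is non-empty of dimension $d-3$. Stratify it as in Step~1. Now $\dim\Ext^1(G,A_1^\pm)=n_1+2$, and the bound \eqref{eq:codim} becomes $2n_1+\mu-\delta$. This could vanish with $\mu>0$ only if $n_1=0$ and $\mu=\delta=1$. But then $k\ge2$, so $Y$ is generic, and $(v(G),w_1)$ is even, so $\delta=0$.

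Hence the general object $G$ of class $v-2w_1$ is $\sigma_0$-stable. It also satisfies $G\not\cong G\otimes\omega_Y$. Indeed, invariant objects of this class exist only if $v$ is a push-forward, so that $d\ge10$. By \eqref{eq:f}, applied to $v-2w_1$, they then form a family of dimension at most $d/2<d-3$.

The extensions of these objects $G$, with the appropriate determinant, by $A_1^+\oplus A_1^-$ sweep out a subvariety $T\subset D_1^+\cap D_1^-$. It has codimension two in $M_x$, and $\dim c(T)=d-3$. At a general $E\in T$ the space $M_x$ is smooth. The differentials of the local equations of $D_1^\pm$ are the two components of the first map in the exact sequence
\[
\Ext^1(E,E)\to\Ext^1(A_1^+\oplus A_1^-,E)\to\Ext^2(G,E).
\]
The last group is dual to $\Hom(E,G\otimes\omega_Y)=0$. So $D_1^+$ and $D_1^-$ meet transversally at $E$.

The exceptional divisor of the blow-up of $T$ has discrepancy one. By transversality it dominates $c(T)\times\P^1$ under $(c,\phi_1)$. The other $\phi_i$ are regular at the general point of $c(T)$. So the centre of this divisor on $M_p^+$ has dimension $d-2$, that is, codimension three. If $M_p^+$ were smooth at the general point of the centre, the discrepancy would be at least two. Terminal varieties are smooth in codimension two, so (iii) follows.
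\end{proof}

\subsection{The movable cone for generic Enriques surfaces}
In this subsection $Y$ is generic. We show that Propositions~\ref{prop:slice} and~\ref{prop:flop} produce all minimal models.

\begin{lem}\label{lem:roots}
If an exceptional mirror meets a different mirror inside $\Pos$, the two are orthogonal. Distinct simple roots satisfy $(w,w')\ge0$.
\end{lem}

\begin{proof}
The normal vectors of two mirrors that meet in $\Pos$ span a negative definite plane. For two exceptional classes this gives $(w,w')^2<1$. For an isotropic mirror $u^\perp$ it gives $(w,u)^2<(v,u)^2/d\le1$, where we use that $d$ is even if $(v,u)=2$.

For the second assertion, the reflection $w''=w'+2(w,w')w$ of $w'$ is exceptional. It is positive at a general point of the facet in $w^\perp$, and hence on $C$. Evaluating it at a general point of the facet in $w'^\perp$ gives $(w,w')\ge0$.
\end{proof}

Two kinds of boundary faces need a separate geometric argument.

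\begin{lem}\label{lem:vertex}
Let $w_1,\dots,w_{10}$ be simple roots orthogonal to a point $p\in\overline C\cap\Pos$. Then no class $\sum b_iw_i$ with $b_i>0$ is interior to $\Mov(M)$.
\end{lem}

\begin{proof}
On $M_p^+$ this class is pulled back from $(\P^1)^{10}$, so it is not big if $d\ge10$. The orthogonal complement of the $w_i$ in $\Lambda$ is the standard lattice $\Z^2$. Thus $d$ is a sum of two coprime squares, and only $d=5$ remains. By \eqref{eq:sweep} it suffices to find a divisor whose image in $(\P^1)^{10}$ has dimension less than five.

Choose an orthonormal basis of $\Z^2$ and scale $p$ so that $v=2e_1+e_2$ and $p=\pm(e_1-2e_2)$. The segment $p-tw_{10}$, $0<t\le2$, starts in $\overline C$. It ends on the isotropic mirror of $e_2\pm w_{10}$. By Lemma~\ref{lem:roots}, every mirror that it crosses is orthogonal to $w_1,\dots,w_9$. No such mirror is exceptional: a class $\alpha p+\beta w_{10}$ of square $-1$ with $\alpha\ne0$ vanishes only at $t^2=25\alpha^2/(5\alpha^2+1)>4$. So the segment reaches an isotropic facet $u^\perp$ of $C$ at a rational point $q$. As $u$ is orthogonal to $w_1,\dots,w_9$, we have $\ell(u)=(v,u)=1$.

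Let $y$ be a very general point of this facet near $q$, and let $x\in C$ be very general and near $y$. The $\sigma_y$-stable objects of phase one have classes $nv+mu$ with $n\ge0$. For the class $v-2u$, which has square one, the moduli space for $\sigma_x$ is a surface. Its strictly $\sigma_y$-semistable members are the non-split extensions between objects of classes $u$ and $v-3u$, and these form at most a curve. So for each determinant there is a two-dimensional family of $\sigma_y$-stable objects $G$ of class $v-2u$.

Let $S$ be the K3 surface of $\sigma_y$-stable objects $F_z$ of class $\pi^*u$ on $\tY$. The object $\pi_*F_z$ has class $2u$. It is stable outside a curve in $S$, and on that curve it splits as $U\oplus(U\otimes\omega_Y)$. Suppose that $(x,u)>0$; otherwise reverse the extensions below. The planes $\Ext^1(G,\pi_*F_z)$ define a $\P^1$-bundle $Q_G\to S$. It parametrizes $\sigma_x$-stable objects of class $v$, except at two points of each fibre over the curve. As $G$ varies, the images of the $Q_G$ sweep out a divisor $D\subset M_x$.

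For $a\in\{v,u\}^\perp$, the pull-back of $\theta(a)$ to $Q_G$ comes from $\theta_S(\pi^*a)$, where $\theta_S$ is Mukai's isometry for $S$. The class $H=\theta_S(\pi^*q)$ is nef by the positivity lemma, since $y$ can tend to $q$ without crossing a wall for $\pi^*u$. It has positive square and is orthogonal to $\theta_S(\pi^*w_i)$ for $i\le9$.

Consider the curves in $Q_G$ that lie over general members of $|mH|$, for $m$ large and divisible, and that avoid the unstable points. They have degree zero on $w_1,\dots,w_9$, and they connect general points of $Q_G$. So $\phi_1,\dots,\phi_9$ are constant on $Q_G$ for general $G$. The image of $D$ in $(\P^1)^{10}$ therefore has dimension at most three.
\end{proof}

\begin{lem}\label{lem:cusp}
Let $w_1,\dots,w_9$ be simple roots orthogonal to a point $p\in\overline C\cap\Pos$ and to a primitive isotropic class $\xi\in\overline C$. Then no class $t\xi+\sum b_iw_i$ with $t,b_i\ge0$ is interior to $\Mov(M)$.
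\end{lem}

\begin{proof}
In $\Lambda$ we have an orthogonal decomposition $\xi^\perp=\Z\xi\oplus\Z h\oplus\bigoplus\Z w_i$ with $h^2=1$. Moreover $v\equiv nh$ modulo $\xi$, with $n\ge2$ and $d=n^2$. A characteristic vector in $\xi^\perp$ has odd coefficients at all $w_i$. Hence
\begin{equation}\label{eq:char}
\text{no isotropic characteristic $u\in\xi^\perp$ satisfies $(u,h)=\pm1$.}
\end{equation}

\emph{Step 1: reduction to $\xi$.} By \eqref{eq:char}, the only mirrors through $\xi$ are the $(m\xi-w_i)^\perp$ with $m\in\Z$. Consider the points $z=p-\sum\eta_iw_i+s\xi$ with $0\le\eta_i\le(p,\xi)$ and $s\gg0$. A mirror $e^\perp$ that contains $z$ but not $\xi$ would satisfy $z^2\le-e^2(z,\xi)^2$ by the Hodge index theorem, which fails for large $s$. So $z\in C$ whenever $0<\eta_i<(p,\xi)$, and $\xi-w_i$ is a simple root. It is movable by Proposition~\ref{prop:flop}. Adding $\sum b_i(\xi-w_i)$ to the given class, we see that it suffices to show that $\xi$ is not interior to $\Mov(M)$. We do this for both determinants.

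\emph{Step 2: the Lagrangian fibration.} We follow \cite[Sec.~11]{BM2}. Both $\pi^*v$ and $\pi^*\xi$ are primitive. Let $x\in C$ be very general. Perturb the real part of $\sigma_x$ to get a stability condition $\tau$ that is generic for $\pi^*\xi$. Let $S$ be the K3 surface $M_\tau^{\tY}(\pi^*\xi)$.

The universal family identifies the derived category of $\tY$ with a twisted derived category of $S$, and $\tau$ with a geometric stability condition $\sigma_{\omega,\beta}$. Up to sign, $\pi^*v$ becomes a class of rank zero with first Chern class $nH$, where $H^2=2$. The class $H$ is nef, since the ray of $\omega$ tends to that of $H$ as $\tau$ tends to $\sigma_x$.

Rescale $\omega$ towards the large volume limit. The vector orthogonal to $v$ in the positive plane then moves along $x+\R_{\ge0}\xi\subset C$. By \eqref{eq:depends} and Proposition~\ref{prop:slice} we may thus assume that the moduli space $N$ of class $\pi^*v$ consists of stable one-dimensional twisted sheaves on $S$. The map $\pi^*\colon M_\sigma(v)\to N$ is finite onto the fixed locus of $\iota^*$ \cite{Nu}. A positive multiple of $\xi$ is the pull-back of $\cO(1)$ under the support map $N\to|nH|=\P^{d+1}$.

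The functor $\iota^*$ induces an involution $j$ of $S$. It acts on twisted sheaves by $j^*$, followed by a twist. The fixed locus of $j$ is the image of $M_\tau(\xi)$. It consists of curves of genus one, and both determinants occur. If $j$ acts non-trivially on $|nH|$, then $\xi$ is not big and we are done. By \cite{SD} this happens for $n\ge3$, since $|nH|$ is then birational.

\emph{Step 3: the remaining case.} Let $n=2$, so that $\dim M=5$, and let $j$ act trivially on $|2H|$. No isotropic class on $S$ has degree one against $H$, since the push-forward of a lift to $\tY$ would contradict \eqref{eq:char}. By \cite{SD}, $|H|$ defines a double cover of $\P^2$, and $j$ is its covering involution. A general $\Sigma\in|H|$ has genus two, and it meets every fixed curve of $j$ in Weierstrass points.

Identify twisted sheaves on $\Sigma$ with ordinary sheaves. As $\Pic^0(\Sigma)$ is divisible, we can do this so that $\iota^*$ acts as $j^*$. Linearized sheaves on $\Sigma$ then correspond to objects on $Y$. The primitive class $\pi^*v$ is that of a rank two bundle of odd degree, and we may take the degree to be one.

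Let $z$ be a Weierstrass point. The involution acts by $-1$ on $H^1(\cO_\Sigma(-z))$. So there is a non-split equivariant extension
\[
0\to\cO_\Sigma\to V\to\cO_\Sigma(z)\otimes\mathrm{sgn}\to0,
\]
and $V$ is stable. Its equivariant class is $[\cO_\Sigma]+[\cO_\Sigma\otimes\mathrm{sgn}]+[\cO_z]$. The last summand corresponds to an object of $M_\tau(\xi)$. Choosing $z$ on a suitable fixed curve, we can therefore give the object on $Y$ either determinant.

The trace of $j$ on the fibre of $\mathcal End(V)$ is $4$ at $z$ and $0$ at the other Weierstrass points. By the holomorphic Lefschetz formula, its trace on the five-dimensional space $H^1(\mathcal End(V))$ is $-1$. So the invariant stable bundles on $\Sigma$ form a surface near $V$. This surface lies over the point $2\Sigma\in|2H|$. As $\Sigma$ varies in $|H|=\P^2$, these surfaces give a divisor in $M$ that is contracted by $\xi$. We conclude by \eqref{eq:sweep}.
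\end{proof}

\begin{thm}\label{thm:mov}
Let $Y$ be generic and $v$ admissible. Then $\Mov(M)$ is the closed convex cone generated by $C$ and the simple roots. Every minimal model of $M$, together with its birational map to $M$, is one of the $M_x$ or one of the $M_p^+$. If it is smooth in codimension three, its ample cone is contained in $C$.
\end{thm}

\begin{proof}
Let $\cK$ be the set of classes
\[
x=p+\sum_{i=1}^kb_iw_i\qquad(k\ge0,\ b_i>0),
\]
where $p\in\overline C\cap\Pos$ lies on no isotropic mirror and the $w_i$ are simple roots orthogonal to $p$. This is formally a Zariski decomposition. By Lemma~\ref{lem:roots}, the $w_i$ are exactly the simple roots that are negative on $x$, and $b_i=-(x,w_i)$. Near $p$ the chamber is cut out by pairwise orthogonal simple roots, so $\cK$ is open. The cone generated by $C$ and the simple roots contains $\cK$, and it lies in $\Mov(M)$ by Propositions~\ref{prop:slice} and~\ref{prop:flop}.

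It suffices to show that every very general class $x_1$ in the interior of $\Mov(M)$ belongs to $\cK$. Indeed, such a class then either lies in $C$ and is ample on $M_{x_1}$, or its $p$ satisfies \eqref{eq:face} and it is ample on $M_p^+$.

Choose $x_0\in C$ so that the segment $x_t$ from $x_0$ to $x_1$ meets no rational subspace of codimension two. Suppose that it leaves $\cK$, for the first time at $t^*$. Once a simple root is negative on $x_t$, it remains so. At most ten simple roots are negative on a point of $\cK$. Hence for $t<t^*$ close to $t^*$ we have $x_t=p_t+\sum b_i(t)w_i$ with fixed roots $w_1,\dots,w_k$, and $p_t$ is an affine function of $t$. In the limit,
\[
x_{t^*}=\xi+\sum_{i=1}^kb_iw_i,\qquad \xi\in\overline C,\quad(\xi,w_i)=0,\quad b_i>0.
\]
This class is interior to $\Mov(M)$. We derive a contradiction in each of four cases.

If $\xi^2>0$, then $\xi$ lies on an isotropic mirror. By Lemma~\ref{lem:roots} it lies on an isotropic facet of $C$, and the mirror of this facet contains all $w_i$. So the mirror contains $x_{t^*}$, contrary to Proposition~\ref{prop:slice}.

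If $\xi=0$, then $k=10$ by the choice of the segment. This contradicts Lemma~\ref{lem:vertex}.

If $\xi$ spans a rational isotropic ray, then $k=9$ for the same reason. This contradicts Lemma~\ref{lem:cusp}.

Finally, let $\xi$ span an irrational isotropic ray. By Lemma~\ref{lem:group}, the subgroup of $\Gamma$ fixing $v,w_1,\dots,w_k$ acts with finite covolume on the hyperbolic space of $\{v,w_1,\dots,w_k\}^\perp$. The points $p_t$ trace a geodesic ray whose end point is not a cusp. Such a ray returns infinitely often to a compact part of the quotient. So there are $t_n\to t^*$ and elements $g_n$ of this subgroup such that the points $g_np_{t_n}/\sqrt{p_{t_n}^2}$ stay in a compact subset of $\Pos$. In particular $g_np_{t_n}\to0$.

Only finitely many chambers occur among the $g_nC$. By \eqref{eq:depends}, $\vol\circ g_n^{-1}$ is the volume function of one of the two components of the moduli spaces attached to $g_nC$. After passing to a subsequence and replacing $g_n$ by $g_1^{-1}g_n$, we may therefore assume that the $g_n$ preserve the volume function of $M$. Then
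\[
0<\vol(x_{t^*})=\lim_n\vol(g_nx_{t_n})=\vol\Bigl(\sum b_iw_i\Bigr).
\]
Thus the $g_n$ preserve a lattice and the pseudoeffective cone, and they fix an interior point of this cone. The cone contains no line, so there are only finitely many such transformations. This is incompatible with $p_{t_n}\to\xi\neq0$ and $g_np_{t_n}\to0$.
\end{proof}

\subsection{Arbitrary Enriques surfaces}\label{sec:arbitrary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sing}, the moduli spaces are minimal models that are smooth in codimension three.

Conversely, let $M'$ be a minimal model of $M=M_{x_0}$, where $x_0\in C$. Assume that $M'$ is smooth in codimension three or that $\ell(v)=2$. Consider the family $\cM\to B$ of Section~\ref{sec:NS} and a very general fibre $M_b$. The class $x_0$ is ample on $M_b$. By Theorem~\ref{thm:mov} it lies in the chamber $C_b$ attached to $M_b$. Exceptional and isotropic mirrors depend only on the pair $(\Lambda,v)$. Hence $C\subset C_b$, and $C$ is cut out of $C_b$ by its spherical facets.

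Let $x$ be a rational ample class on $M'$. By Propositions~\ref{prop:def} and~\ref{prop:theta}, $M'$ deforms to a minimal model $M_b'$ of $M_b$ on which $x$ is ample. If $M'$ is smooth in codimension three, so is $M_b'$. If $\ell(v)=2$, then $v^\perp$ is even and there are no simple roots. In both cases Theorem~\ref{thm:mov} gives $x\in C_b$.

The class $x$ is also interior to $\Mov(M)$. By Proposition~\ref{prop:slice} it lies strictly on the inner side of every spherical facet of $C$. Thus $x\in C$. A very general $x'$ near $x$ is ample on both $M'$ and $M_{x'}$, so $M'\cong M_{x'}$. This proves (i) and one direction of (ii).

Now let $\ell(v)=1$. The lattice $\langle1\rangle^2\oplus\langle-1\rangle$ contains a primitive vector of square $d$. By \cite{Wa}, $v^\perp$ therefore contains an exceptional class $w$. Choose a chamber with a facet on $w^\perp$. Proposition~\ref{prop:flop} with $k=1$ gives, for each component of the adjacent moduli space, a minimal model that is singular in codimension three. By \cite[Thm.~1.1]{NY}, one of these components is birational to $M$. By Lemma~\ref{lem:sing}, the resulting minimal model is not a moduli space for $v$.
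\end{proof}

\subsection{Mukai vectors of small square}\label{sec:rest}
Corollary~\ref{cor:intro} follows from Theorem~\ref{thm:main} and \cite[Thm.~1.2]{Be} if $d\ge3$. For $d=1$ the moduli spaces are surfaces and the minimal model is unique. It remains to treat $d=2$.

\begin{prop}
Let $Y$ be generic and $v^2=2$. Then every minimal model of a component of $M_\sigma(v)$ is a component of $M_\tau(v)$ for some generic $\tau$.
\end{prop}

\begin{proof}
The components are smooth $K$-trivial threefolds. They are birational to compactified Jacobians of genus two pencils \cite[Thm.~1.3]{NY}, so their Picard number is ten \cite{Sa}. By \cite{Wa} there is a primitive isotropic characteristic $u$ with $(v,u)=2$, as one sees for $v=(2,c,0)$ with $c^2=2$. The class $e=u-v$ lies in $v^\perp$ and has square $-2$. We work in the ten-dimensional space $W=e^\perp\subset v^\perp_\R$. Let $C$ be a component of the complement of the exceptional mirrors in $W\cap\Pos$.

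If $u'$ is isotropic with $(v,u')=1$, then $(2u'-v)^2=-2$ and $(e,2u'-v)\equiv2\pmod4$. So $u'^\perp$ does not meet $W\cap\Pos$. Hence, for $x\in C$, a strictly $\sigma_x$-semistable object has two exceptional factors $a_1,a_2$ with $(a_1,a_2)=2$. Their non-split extensions form finitely many lines, and there are none for very general $x\in C$. Thus the spaces $M_x$ agree in codimension one, and $\theta(x)$ is ample on $M_x$ \cite{Nu}.

The class $e$ has odd pairing with every exceptional $w\in v^\perp$. If $w^\perp$ meets $W\cap\Pos$, then $(e,w)=\pm1$. In that case $w_1=w$ and $w_2=w+(e,w)e$ are orthogonal exceptional classes that define the same linear form on $W$. A third exceptional class orthogonal to both would be orthogonal to $e$. So distinct facets of $C$ are disjoint in $\Pos$, and each has an inner normal $w_1+w_2\in W$.

At a very general point $p$ of a facet, use the stratification from Step~1 of Proposition~\ref{prop:flop}. Now $n_1^2+n_2^2\le3$, and $\delta=1$ only if $\mu=2$. By \eqref{eq:codim} the $D_i^\pm$ are divisors, and $D_i^+\cap D_i^-=\emptyset$. So $\theta(w_i)$ is nef with square zero on the adjacent moduli space. Hence $\theta(p+b(w_1+w_2))$ is nef there for all $b\ge0$, and $\theta(w_1+w_2)$ has volume zero.

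Define $\cK\subset W$ as in the proof of Theorem~\ref{thm:mov}, with the classes $w_1+w_2$ in place of the simple roots. Follow a very general segment in $W$ along which $\theta$ is big. Since $k\le1$, it could leave $\cK$ only in the last of the four cases. There the limit formula gives volume zero, a contradiction. So the preimage of the big cone in $W$ lies in $\overline\cK$.

The set $\overline\cK$ pairs non-negatively with $C$, so it contains no line. Thus $\theta|_W$ is injective, and hence bijective. A very general ample class on any minimal model is therefore nef on one of the moduli spaces.
\end{proof}

Finally, we show that Theorem~\ref{thm:main} fails without the condition in small squares.

\begin{prop}\label{prop:example}
There are an Enriques surface $Y$ and a Mukai vector $v$, with $v^2=6$ and $\pi^*v$ primitive, such that some $M_\sigma(v,L)$ has a smooth minimal model which is not a component of $M_\tau(v)$ for any generic $\tau$.
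\end{prop}

\begin{proof}
Take a curve of bidegree $(4,4)$ in $\P^1\times\P^1$ that is invariant under $(s,t)\mapsto(-s,-t)$ and is very general among those with one pair of nodes. Let $\tY$ be the minimal resolution of the double cover branched along it. Its Enriques quotient $Y$ maps with degree two onto a quartic del Pezzo surface $S\subset\P^4$, and a $(-2)$-curve $R$ is contracted to a smooth point $o\in S$. These surfaces have nine moduli, so $\tY$ has Picard rank eleven. The anti-invariant part of $\Pic(\tY)$ is generated by the difference $\Delta$ of the two curves over $R$, and $\Delta^2=-4$.

The hyperplane sections through $o$ pull back to $R+|L|$, where $L^2=6$. A general $\Sigma\in|L|$ has genus four and is a double cover of a genus one curve $\overline\Sigma\subset S$. Let $v=(0,L,1)$, and let $M$ be the moduli space of stable sheaves with determinant $L$ for a general polarization.

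Use the notation of Lemma~\ref{lem:sing}. At a singular point $f-\iota^*f=m\Delta$, and $f^2=3-m^2$ is even and at least $-2$. So $m=\pm1$ and $r=4$. Thus $M$ has transversal three-dimensional nodes along its singular locus. This locus is the image of a single moduli space on $\tY$, so it is connected.

In particular $M$ is terminal, and the last paragraph of the proof of Proposition~\ref{prop:theta} applies. It gives $N^1(M)=\theta(v^\perp_\R)$, of dimension eleven. For the same reason, every smooth component of any $M_\tau(v)$ has Picard number eleven.

The classes in $\theta(v^\perp_\R)$ restrict to multiples of the theta divisor on the general fibre $\Pic^4(\Sigma)$ of $M\to|L|$. Let $D$ be the closure of the locus of line bundles whose norm to $\overline\Sigma$ is $\cO_{\overline\Sigma}(1)$. This Weil divisor restricts to a non-zero effective class on $\Pic^4(\Sigma)$ that is not ample. Hence $D$ is not $\Q$-Cartier.

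The local analytic class group along the singular locus is $\Z$. By connectedness, the class of $D$ in it is nowhere zero. So $\operatorname{Proj}_M\bigoplus_{n\ge0}\cO_M(nD)$ is a small resolution of $M$. It is a smooth minimal model of Picard number at least twelve.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BM1]{BM1} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[BM2]{BM2} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[Be]{Be} T.~Beckmann, \emph{Birational geometry of moduli spaces of stable objects on Enriques surfaces}, arXiv:1810.02165.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

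\bibitem[Do]{Do} I.~Dolgachev, \emph{On automorphisms of Enriques surfaces}, Invent. Math. \textbf{76} (1984).

\bibitem[dFH]{dFH} T.~de Fernex and C.~Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011).

\bibitem[Ki]{Ki} H.~Kim, \emph{Moduli spaces of stable vector bundles on Enriques surfaces}, Nagoya Math. J. \textbf{150} (1998).

\bibitem[KK]{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MMS]{MMS} E.~Macr\`i, S.~Mehrotra and P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[Nu]{Nu} H.~Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, arXiv:1406.0908.

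\bibitem[NY]{NY} H.~Nuer and K.~Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, arXiv:1901.04848.

\bibitem[Sa]{Sa} G.~Sacc\`a, \emph{Relative compactified Jacobians of linear systems on Enriques surfaces}, arXiv:1210.7519.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974).

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. \textbf{147} (1962).

\bibitem[Ya]{Ya} K.~Yamada, \emph{Singularities and Kodaira dimension of moduli scheme of stable sheaves on Enriques surfaces}, arXiv:1411.7229.

\bibitem[Yo1]{Yo1} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces}, arXiv:1602.06914.

\bibitem[Yo2]{Yo2} K.~Yoshioka, \emph{Some remarks on Bridgeland stability conditions on K3 and Enriques surfaces}, arXiv:1607.04946.

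\bibitem[Yu]{Yu} Y.~Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, arXiv:2111.10071.

\end{thebibliography}
\end{document}
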